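\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dIC}{d_{\mathit{IC}}}
\newcommand{\dPD}{d_{\mathit{PD}}}
\newcommand{\dL}{d^{\circ}_{\mathit{PD}}}
\DeclareMathOperator{\codim}{codim}

\title{Persistence Distortion and Intrinsic \v Cech Persistence:\\
Counterexamples and Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Gasparovic, Gommel, Purvine, Sazdanovic, Wang,
Wang, and Ziegelmeier that the intrinsic \v Cech distance between metric graphs
is at most a constant times their persistence distortion distance. It fails for
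planar graphs with first Betti number six, and it still fails if barcodes are
counted with multiplicity or replaced by Reeb graphs. We also determine what
holds instead. In a graph with first Betti number $\beta$, the $k$-th longest
\v Cech bar and the $k$-th longest loop bar of the distance from any base point
agree up to a factor $O(\sqrt{k\beta})$, and this order is tight for every $k$.
\end{abstract}

\section{Introduction}

Persistent homology offers two natural ways of summarizing a finite metric
graph. The first filters the graph by scale. It takes the barcode in degree one
of the intrinsic \v Cech filtration \cite{CdSO}, and the bottleneck distance
between two such barcodes is the \emph{intrinsic \v Cech distance} $\dIC$. This
barcode records exactly the lengths $\ell_1\ge\ell_2\ge\cdots$ of a shortest
cycle basis \cite{G18}. The second filters the graph by the distance from a base
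point and collects the extended persistence barcodes of all base points. The
Hausdorff distance between two such collections is the \emph{persistence
distortion distance} $\dPD$ of Dey, Shi, and Wang \cite{DSW}.

Both distances are stable with respect to the Gromov--Hausdorff distance
\cite{CdSO,DSW}, so one wants to know which of them separates graphs better. The
second summary looks much richer. It is not injective, even on trees
\cite{DSW,OS}, but Oudot and Solomon \cite{OS} showed that it is injective on a
generic set of graphs, whereas the first summary is only a list of cycle
lengths. Gasparovic et al.\ \cite[Conjecture~1]{G19} conjectured that there is a
constant $c>0$ with
\begin{equation}\label{eq:conj}
  \dIC(G,G')\le c\,\dPD(G,G')
\end{equation}
for all finite metric graphs $G$ and $G'$. They proved this when both graphs are
\emph{cacti}, that is, iterated wedge sums of circles and segments. We show that
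the conjecture is false, and that cacti mark the exact limit of its validity in
the following sense.

\begin{theorem}[Failure of the conjecture]\label{thm:main}
There are planar metric graphs $G$ and $G'$ with first Betti number $6$ such
that
\[
  \dPD(G,G')=0\qquad\text{and}\qquad \dIC(G,G')=\tfrac12 .
\]
Moreover, let $\mathcal G$ be a class of connected topological graphs that is
closed under homeomorphisms, connected subgraphs, and wedge sums at arbitrary
points. Then \eqref{eq:conj} holds, for some $c$, for all metrics on members of
$\mathcal G$ if and only if $\mathcal G$ consists of cacti.
\end{theorem}

This leaves the question of how much the barcodes of distance functions do say
about cycle lengths. We answer it up to absolute constants. Write
$\lambda_k(G,v)$ for the length of the $k$-th longest loop bar of the distance
from $v$, and $\dL\le\dPD$ for the version of persistence distortion that uses
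loop bars only. Precise definitions are in Section~\ref{sec:prelim}.

\begin{theorem}[Tight bounds for cycle lengths]\label{thm:bounds}
Let $G$ be a metric graph with first Betti number $\beta$, and let
$1\le k\le\beta$. For every $v\in G$ and every metric graph $G'$,
\begin{gather}
  2\lambda_k(G,v)\le\ell_k(G)\le16\sqrt{k\beta}\;\lambda_k(G,v),
  \label{eq:single}\\
  \ell_k(G)\le8\sqrt{k\beta}\,\bigl(\ell_k(G')+2\dL(G,G')\bigr).
  \label{eq:pair}
\end{gather}
The first inequality in \eqref{eq:single} is an equality for cacti. For every
$k\ge1$, there are examples with arbitrarily large $\beta$ in which
\[
  \ell_k(G)\ge\sqrt{k\beta}\;\lambda_k(G,v),
\]
and examples with arbitrarily large $\beta$ in which
\[
  \ell_k(G)\ge\tfrac1{11}\sqrt{k\beta}\,\bigl(\ell_k(G')+2\dPD(G,G')\bigr).
\]
For $k\ge2$, the latter can be chosen planar with $\dPD(G,G')=0$.
\end{theorem}

The elementary bound $2\lambda_k\le\ell_k$ is implicit in \cite{G19}. To our
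knowledge, the upper bounds and their tightness are new. Related estimates
involving the first Betti number appear in \cite{CHS,MO}; they concern the
Gromov--Hausdorff distance from a space to the Reeb graph of a distance
function.

Taking $G'$ to be a tree in \eqref{eq:pair} gives
$\dIC(G,G')\le4\sqrt\beta\,\dL(G,G')$. A bound independent of $\beta$ is stated
in \cite[Theorem~11]{G19} for the case that one graph is a bouquet of circles.
With diagrams restricted to degree one, as they are in that paper, this
statement does not hold; see Remark~\ref{rem:bouquet}.

The examples for Theorem~\ref{thm:main} have a cut point, and they use the fact
that a set of barcodes does not record how often each barcode occurs. Neither
feature is necessary.

\begin{theorem}[Failure with multiplicities]\label{thm:measure}
There are vertex-transitive metric graphs $G$ and $G'$ on $12$ vertices, without
cut points and with $\dIC(G,G')\ge\frac14$, and a bijection $G\to G'$ that
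preserves the length measure and the barcode of every base point.
\end{theorem}

One might also try to save the conjecture by keeping the whole Reeb graph of
each distance function. This does not help, even with the universal distance
\cite{BLM,BBF}, which is the largest stable distance on Reeb graphs.

\begin{theorem}[Failure for all stable Reeb graph distances]\label{thm:reeb}
For $n\ge2$, let $T_n$ be the $2n\times2n$ torus grid and let $Q_{2n}$ be the
hypercube graph of dimension $2n$, both with unit edges. Then
\[
  \dIC(T_n,Q_{2n})\ge\tfrac n2-1\qquad\text{and}\qquad\dPD(T_n,Q_{2n})\le3 .
\]
For all $v\in T_n$ and $w\in Q_{2n}$, every stable distance between the Reeb
graphs of the distance functions from $v$ and from $w$ is at most $2$.
\end{theorem}

Section~\ref{sec:bounds} contains the proofs of \eqref{eq:single} and
\eqref{eq:pair}. In Section~\ref{sec:tight}, a single family of graphs gives
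Theorem~\ref{thm:main} and all tightness statements except the last one for
$k=1$. That case is treated together with Theorem~\ref{thm:reeb} in
Section~\ref{sec:reeb}. Theorem~\ref{thm:measure} is proved in
Section~\ref{sec:measure}.

\section{Preliminaries}\label{sec:prelim}

A \emph{metric graph} is the geometric realization of a finite connected graph
with positive edge lengths, equipped with its path metric $d$. Loops and
parallel edges are allowed, and we subdivide edges whenever convenient. A
\emph{cycle} is an embedded circle. Homology has coefficients in $\mathbb F_2$,
so $H_1(G)$ is the cycle space of $G$. Its dimension is the first Betti number
$\beta=\beta(G)$.

\begin{definition}[Cycle lengths]
We write $\ell_1(G)\ge\dots\ge\ell_\beta(G)$ for the lengths of the cycles in a
shortest cycle basis of $G$, and put $\ell_k(G)=0$ for $k>\beta$. Let
$S_L\subseteq H_1(G)$ be the span of the cycles of length at most $L$.
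\end{definition}

A shortest basis is obtained by choosing independent cycles greedily in order of
increasing length. Hence
\begin{equation}\label{eq:codimS}
  \#\{k\mid\ell_k(G)>L\}=\codim S_L .
\end{equation}

We follow \cite{G19} in computing bottleneck distances with the $1$-norm on the
plane. Thus matching $[a,b]$ with $[a',b']$ costs $|a-a'|+|b-b'|$, and leaving a
bar unmatched costs its length. Using the maximum norm instead changes all
distances by a factor of at most $2$.

\begin{definition}[Intrinsic \v Cech distance $\dIC$]
The intrinsic \v Cech complex of $G$ at scale $r$ is the nerve of the cover of
$G$ by all its balls of radius $r$. The distance $\dIC(G,G')$ is the bottleneck
distance between the barcodes in degree one of these filtrations.
\end{definition}

The bars in question run from $0$ to $\ell_k(G)/4$ \cite{G18}. All we need is
the resulting formula \cite[Corollary~6]{G19}
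\begin{equation}\label{eq:IC}
  \dIC(G,G')=\tfrac14\max_{k\ge1}|\ell_k(G)-\ell_k(G')| .
\end{equation}

Now fix $v\in G$ and let $f=f_v=d(v,\cdot)$. This function is piecewise linear
with slopes $\pm1$, and its nonempty sublevel sets are connected. For a closed
interval $I$, put $G_I=f^{-1}(I)$ and $Z(I)=H_1(G_I)$. Then $Z(I)$ is the
subspace of those elements of $H_1(G)$ that are supported in $G_I$. In
particular,
\[
  Z([a,b])=Z((-\infty,b])\cap Z([a,\infty)).
\]
Any two flags in a finite-dimensional vector space admit a common adapted basis.
So there are a basis $z_1,\dots,z_\beta$ of $H_1(G)$ and intervals $[a_j,b_j]$
with
\begin{equation}\label{eq:adapted}
  Z(I)=\operatorname{span}\{z_j\mid[a_j,b_j]\subseteq I\}
  \qquad\text{for all }I.
\end{equation}
By inclusion--exclusion, the numbers $\dim Z(I)$ determine this multiset of
intervals.

\begin{definition}[Barcode of a base point]
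The intervals $[a_j,b_j]$ are the \emph{loop bars} of $(G,v)$. Their lengths are
denoted $\lambda_1(G,v)\ge\dots\ge\lambda_\beta(G,v)>0$, and $\lambda_k(G,v)=0$
for $k>\beta$. The \emph{branch bars} are the bars of the superlevel set module
$t\mapsto H_0(G_{[t,\infty)})$, with its one infinite bar cut off at $0$. The
\emph{barcode} of $(G,v)$ consists of its loop bars and its branch bars.
\end{definition}

This is the full extended persistence barcode of $f$ \cite{CEH}. The loop bars
form the extended part in degree one, the truncated bar is the extended part in
degree zero, and the other branch bars form the relative part. The ordinary part
is empty.

\begin{definition}[Persistence distortion distance $\dPD$ \cite{DSW,G19}]
Let $\Phi(G)$ be the set of barcodes of $(G,v)$ for all $v\in G$. The distance
$\dPD(G,G')$ is the Hausdorff distance between $\Phi(G)$ and $\Phi(G')$ with
respect to the bottleneck distance, where bars are matched only within the same
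part. The distance $\dL(G,G')$ is defined in the same way using loop bars only.
\end{definition}

Some variants in the literature discard parts of the barcode or allow more
matchings. They are bounded by $\dPD$, so our counterexamples to \eqref{eq:conj}
apply to them too. By stability of extended persistence \cite{CEH}, the barcodes
of $(G,v)$ and $(G,w)$ have bottleneck distance at most $2d(v,w)$.

The \emph{height} of a cycle is the length of its image under $f$. Let
$N_\delta\subseteq H_1(G)$ be the span of the cycles of height at most $\delta$.
By \eqref{eq:adapted}, this space is spanned by the $z_j$ with
$b_j-a_j\le\delta$. Therefore
\begin{equation}\label{eq:codimN}
  \#\{k\mid\lambda_k(G,v)>\delta\}=\codim N_\delta .
\end{equation}

\section{Bounds for cycle lengths}\label{sec:bounds}

Throughout this section we fix $G$, $v$, and $f=f_v$. In view of
\eqref{eq:codimS} and \eqref{eq:codimN}, the task is to write a cycle of small
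height as a sum of short cycles. We find a slab below the cycle in which few
shortest paths merge, so that its components have small diameter. We then use
the barcode to show that only few of these components are relevant.

\subsection{Components of slabs}

Call $x\in G$ a \emph{merge point} if $f$ decreases in at least two directions
at $x$.

\begin{lemma}\label{lem:merge}
There are at most $\beta$ merge points. If a component $C$ of $G_{[s,s+\delta]}$
contains $\mu$ merge points with value in $(s,s+\delta]$, then any two points of
$C$ are joined by a path in $C$ of length at most $2\delta(\mu+1)$.
\end{lemma}

\begin{proof}
Subdivide $G$ so that $v$ is a vertex and $f$ is monotone on every edge. Let
$e(x)$ be the number of edges descending from a vertex $x$. Then $e(v)=0$, and
$e(x)\ge1$ for $x\ne v$. Counting edges by their upper endpoints gives
$\sum_{x\ne v}(e(x)-1)=\beta$, which proves the first claim.

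Join two points of $C$ by an arc in $C$. The interior local maxima of $f$ on
this arc are distinct merge points with value in $(s,s+\delta]$. So the arc
consists of at most $2\mu+2$ monotone pieces, each of length at most $\delta$.
\end{proof}

\begin{lemma}\label{lem:MV}
Let $s\le t\le u$ and $t\ge0$. The dimension of the kernel of
$H_0(G_{[s,t]})\to H_0(G_{[s,u]})$ equals the number of loop bars $[a,b]$ with
$a<s$ and $t<b\le u$.
\end{lemma}

\begin{proof}
The subgraphs $G_{(-\infty,t]}$ and $G_{[s,u]}$ have union $G_{(-\infty,u]}$ and
intersection $G_{[s,t]}$. The Mayer--Vietoris sequence gives
\[
  \frac{Z((-\infty,u])}{Z((-\infty,t])+Z([s,u])}\cong
  \ker\bigl(H_0(G_{[s,t]})\to H_0(G_{(-\infty,t]})\oplus H_0(G_{[s,u]})\bigr).
\]
By \eqref{eq:adapted}, the dimension of the left side is the stated number of
bars. A class that vanishes in $H_0(G_{[s,u]})$ is a sum of an even number of
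points, so it also vanishes in the connected space $G_{(-\infty,t]}$. Hence the
right side is the kernel in the statement.
\end{proof}

We also use the following standard fact.

\begin{lemma}\label{lem:radius}
Let $U\subseteq G$ be a subgraph and $x\in U$. If every point of $U$ is joined
to $x$ by a path in $U$ of length at most $R$, then $H_1(U)\subseteq S_{2R}$.
\end{lemma}

\begin{proof}
Take a shortest path tree of $U$ rooted at $x$, and write $d_U$ for the path
metric of $U$. The fundamental cycle of a non-tree edge $e=yz$ has length at
most $d_U(x,y)+|e|+d_U(x,z)$. This sum is twice the maximum of $d_U(x,\cdot)$ on
$e$, so it is at most $2R$. The fundamental cycles span $H_1(U)$.
\end{proof}

\subsection{Relating cycle lengths and loop bars}

\begin{proposition}\label{prop:narrow}
Let $1\le k\le\beta$ and $\delta>0$, and suppose that at most $k-1$ loop bars
are longer than $\delta$. Then $N_\delta\subseteq S_L$ for
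$L=16\delta\sqrt{k\beta}$.
\end{proposition}

\begin{proof}
Let $z$ be a cycle in $G_{[r,r+\delta]}$, and put
$m=\lceil\sqrt{\beta/k}\,\rceil$. If $r<m\delta$, then $z$ lies in the ball of
radius $(m+1)\delta$ around $v$. Since $2(m+1)\le2\sqrt\beta+4\le6\sqrt\beta$,
Lemma~\ref{lem:radius} gives $z\in S_L$.

Assume now that $r\ge m\delta$. The $m$ intervals $(s,s+\delta]$ with
$s\in\{r-\delta,\dots,r-m\delta\}$ are disjoint. By Lemma~\ref{lem:merge}, we
can choose one of them such that at most $\beta/m$ merge points have their value
in it. Let $U$ be the component of $G_{[s,r+\delta]}$ that contains $z$, and let
$C_1,\dots,C_q$ be the components of $G_{[s,s+\delta]}$ that lie in $U$.

These $q$ components have the same class in $H_0(G_{[s,r+\delta]})$. By
Lemma~\ref{lem:MV}, at least $q-1$ loop bars $[a,b]$ satisfy $a<s$ and
$b>s+\delta$. Such bars are longer than $\delta$, so $q\le k$.

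Let $U_i$ be the set of points of $U$ within distance $m\delta$ of $C_i$ in the
path metric of $U$. From a point of $U$ above level $s+\delta$, a shortest path
towards $v$ reaches that level after length at most $r-s\le m\delta$, and it
stays in $U$ until then. Hence the closed sets $U_i$ cover $U$.

Let $\mu_i$ be the number of merge points in $C_i$ with value in $(s,s+\delta]$.
By Lemma~\ref{lem:merge}, the set $U_i$ has diameter at most
$2\delta(\mu_i+1)+2m\delta$ in the path metric of $U$. As $U$ is connected, the
intersection graph of the sets $U_i$ is connected. Any two points of $U$ are
therefore linked by a chain of distinct sets $U_i$, and the diameter of $U$ in
its path metric is at most
\[
  \sum_{i=1}^q2\delta(\mu_i+1+m)
  \le2\delta\Bigl(\frac\beta m+k+km\Bigr)
  \le2\delta\bigl(2\sqrt{k\beta}+2k\bigr)
  \le8\delta\sqrt{k\beta}.
\]
Lemma~\ref{lem:radius} now gives $z\in H_1(U)\subseteq S_L$.
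\end{proof}

\begin{proof}[Proof of \eqref{eq:single} and \eqref{eq:pair}]
A cycle of length $L$ has height at most $L/2$, so $S_L\subseteq N_{L/2}$. For
$L=\ell_k(G)$, this and \eqref{eq:codimS} give $\codim N_{L/2}\le k-1$. Thus
$\lambda_k(G,v)\le\ell_k(G)/2$ by \eqref{eq:codimN}.

Next, apply Proposition~\ref{prop:narrow} with $\delta=\lambda_k(G,v)$. For
$L=16\delta\sqrt{k\beta}$ we get $\codim S_L\le\codim N_\delta\le k-1$, so
$\ell_k(G)\le L$. This proves \eqref{eq:single}.

A matching of cost $\varepsilon$ changes the length of each bar by at most
$\varepsilon$ and leaves no bar longer than $\varepsilon$ unmatched. It
therefore changes the $k$-th largest length by at most $\varepsilon$. So for
every $\varepsilon>\dL(G,G')$ there is a point $w\in G'$ with
\[
  \lambda_k(G,v)\le\lambda_k(G',w)+\varepsilon
  \le\tfrac12\ell_k(G')+\varepsilon .
\]
Substituting this into \eqref{eq:single} and letting $\varepsilon$ decrease to
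$\dL(G,G')$ proves \eqref{eq:pair}.
\end{proof}

\begin{remark}\label{rem:cactus}
The cycles of a cactus are pairwise edge-disjoint and form a basis of its cycle
space. This basis satisfies \eqref{eq:adapted}, the intervals being the images
of the cycles. Each cycle is isometrically embedded, and all paths from $v$
enter it at the same point, so its height is half its length. Hence
$2\lambda_k(G,v)=\ell_k(G)$ for all $k$ and $v$. With \eqref{eq:IC} and the
observation on matchings above, this recovers the bound $\dIC\le\frac12\dL$ for
pairs of cacti from \cite{G19}.
\end{remark}

\section{Counterexamples and tightness of the bounds}\label{sec:tight}

We first describe two operations that do not change barcodes. We then apply them
to a family of graphs containing a long cycle of height $1$.

\subsection{Two operations that preserve barcodes}

Let $X$ be a finite graph with a continuous function $f$ that is strictly
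monotone on each edge, and let $x\in\R$ and $\eta>0$. Suppose we are given
\begin{itemize}
\item a set $E$ of leaves at level $x$, each lying on an edge along which $f$
  rises from $x$ to at least $x+\eta$, and
\item a set $P$ of vertices at level $x$, disjoint from $E$, that lies in a
  single component of $X_{[x,x+\eta]}$.
\end{itemize}
For a map $\sigma\colon E\to P$, let $X^\sigma$ be the graph obtained by gluing
each $e\in E$ to $\sigma(e)$. It inherits the function $f$.

\begin{lemma}[Reattachment]\label{lem:reattach}
The numbers $\dim H_1(X^\sigma_I)$ and the isomorphism class of the module
$t\mapsto H_0(X^\sigma_{[t,\infty)})$ do not depend on $\sigma$. In particular,
if $f$ is the distance from a base point in both $X^\sigma$ and $X^\tau$, then
the two barcodes agree.
\end{lemma}

\begin{proof}
Let $I$ be a closed interval. If $x\notin I$, then $X^\sigma_I=X_I$. If $x\in I$
and $x+\eta\notin I$, then the component of each $e\in E$ in $X_I$ is a segment
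or a point inside its edge. Gluing these components to points of $P$ does not
change $H_1$.

If $[x,x+\eta]\subseteq I$, then $P$ lies in one component of $X_I$. The gluing
joins this component with all components that meet $E$, whatever $\sigma$ is.
The Euler characteristic of $X^\sigma_I$ is $\chi(X_I)-|E|$, so
$\dim H_1(X^\sigma_I)$ is independent of $\sigma$ as well.

An interval $[t,\infty)$ falls under the first or the third case. In both, the
partition of $X_{[t,\infty)}$ given by the components of
$X^\sigma_{[t,\infty)}$ is independent of $\sigma$. These partitions determine
the module.
\end{proof}

In the next lemma, all wedge sums are taken at the base points.

\begin{lemma}[Wedge sums]\label{lem:wedge}
Let $(A,o)$ and $(B,o)$ be pointed metric graphs with the same barcode, and let
$(W,o)$ be any pointed metric graph, possibly a single point. Then
\[
  \Phi(W\vee A\vee A\vee B)=\Phi(W\vee A\vee B\vee B).
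\]
\end{lemma}

\begin{proof}
Let $X=W\vee A\vee B$, so the two graphs are $X\vee A$ and $X\vee B$. Up to
exchanging two equal summands, every point of either graph lies in $X$. It thus
suffices to show, for $v\in X$, that the barcode of $(X\vee A,v)$ depends on $A$
only through the barcode of $(A,o)$.

Put $c=d(v,o)$. On $A$ we have $f_v=c+f_o$. Every cycle lies in $X$ or in $A$,
so the loop bars are those of $(X,v)$ together with those of $(A,o)$ shifted by
$c$.

Write the superlevel set module of $c+f_o$ on $A$ as $M\oplus M'$, where $M$ is
the infinite bar. For $t\le c$ the superlevel set is all of $A$, so
$M(t)=\mathbb F_2$ and $M'(t)=0$. The module of $X\vee A$ arises from the direct
sum of the modules of $X$ and $A$ by identifying, for $t\le c$, the generator of
$M(t)$ with the class of $o$ in $H_0(X_{[t,\infty)})$. Up to isomorphism, the
result depends on $A$ only through the isomorphism classes of $M$ and $M'$.
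\end{proof}

\subsection{Rings of triangular grids}

Fix integers $m,h\ge1$ with $mh\ge2$. Let $\Delta_h$ be the subgraph of the unit
square grid induced by the points $(i,j)$ with $i,j\ge0$ and $i+j\le h$. Its
\emph{apex} is $(0,0)$, and its \emph{corners} are the leaves $(h,0)$ and
$(0,h)$. The corners are at distance $2h$ from each other, and the $h(h-1)/2$
unit squares form a basis of $H_1(\Delta_h)$.

Arrange $m$ copies of $\Delta_h$ in a ring by gluing the corner $(h,0)$ of each
copy to the corner $(0,h)$ of the next. For $m=1$, this glues the two corners of
one copy. Join each apex to a new vertex $o$ by an edge of length $mh$, and call
the resulting planar graph $A=A_{m,h}$. Then
\begin{equation}\label{eq:betaA}
  \beta(A)=\tfrac12mh(h-1)+m\le mh^2,
\end{equation}
and $f_o(i,j)=mh+i+j$ in every copy. The edges between the two highest vertex
levels form a cycle of length $2mh$ and height $1$, which we call the
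\emph{rim}.

Pick a glued corner $w$. Its two edges descend to distinct vertices $u$ and
$u'$, and neither edge lies on a unit square. Define $B=B_{m,h}$ by detaching
the edge $wu$ from $u$ and attaching it to $u'$. This graph is planar too, and
it has a cycle of length $2$ through $w$ and $u'$.

\begin{lemma}\label{lem:rings}
The graphs $A$ and $B$ have the following properties.
\begin{enumerate}
\item[(a)] The barcodes of $(A,o)$ and $(B,o)$ agree.
\item[(b)] $\ell_m(A)\ge2mh$ and $\lambda_m(A,o)\le2$.
\item[(c)] $\ell_j(B)\ge2mh$ for $1\le j<m$, and $\ell_m(B)\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In $B$, every edge is still as long as the difference between the old values
of its endpoints, and every vertex other than $o$ still has a descending edge.
So distances from $o$ are unchanged. Apply Lemma~\ref{lem:reattach} with
$x=mh+h-1$, $\eta=1$, $P=\{u,u'\}$, and $E$ consisting of the detached end of
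$wu$. The vertices $u$ and $u'$ are connected in the required slab by the rest
of the rim.

(b) A cycle through $o$ uses two edges of length $mh$. A cycle that avoids $o$
and contains a glued corner crosses every copy of $\Delta_h$ from corner to
corner. In both cases its length is at least $2mh$. All shorter cycles therefore
lie in the span of the unit squares, which has codimension $m$ by
\eqref{eq:betaA}. This gives $\ell_m(A)\ge2mh$. The unit squares and the rim are
linearly independent and have height at most $2$. So $\codim N_2\le m-1$, and
$\lambda_m(A,o)\le2$.

(c) The cycles of $B$ that avoid $o$ span a subspace of codimension $m-1$, and
all other cycles have length at least $2mh$. The unit squares and the cycle of
length $2$ are linearly independent, and $\beta(B)=\beta(A)$. Hence
$\codim S_4\le m-1$.
\end{proof}

\subsection{Failure of the conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
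Take $m=2$ and $h=1$. Then $A$ is a theta graph made of three paths of lengths
$4,2,2$ from $u$ to $u'$, and $o$ is the midpoint of the longest path. The graph
$B$ is a circle of length $6$ through $o$, with a circle of length $2$ attached
at distance $2$ from $o$. The shortest cycle bases of $A$ and $B$ have lengths
$(6,4)$ and $(6,2)$.

Let $G=A\vee A\vee B$ and $G'=A\vee B\vee B$. By Lemmas~\ref{lem:wedge}
and~\ref{lem:rings}(a), we have $\dPD(G,G')=0$. The cycle lengths of $G$ and
$G'$ are
\[
  (6,6,6,4,4,2)\qquad\text{and}\qquad(6,6,6,4,2,2),
\]
so $\dIC(G,G')=\frac12$ by \eqref{eq:IC}.

If $\mathcal G$ consists of cacti, then \eqref{eq:conj} holds by
Remark~\ref{rem:cactus}. Otherwise some member of $\mathcal G$ has two cycles
sharing more than one point, and hence contains a theta graph. Then $\mathcal G$
contains the theta graph, the circle, and all wedge sums of these, including the
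graphs underlying $G$ and $G'$.
\end{proof}

\subsection{Tightness}

For \eqref{eq:single}, take $A=A_{k,h}$ with $h\ge2$. By
Lemma~\ref{lem:rings}(b) and \eqref{eq:betaA},
\[
  \ell_k(A)\ge2kh\ge\sqrt{k\beta(A)}\;\lambda_k(A,o),
\]
and $\beta(A)$ tends to infinity with $h$.

For \eqref{eq:pair} with $k\ge2$, write $k=3m-1+r$ with $m\ge1$ and
$r\in\{0,1,2\}$. Let $h\ge2$, let $A=A_{m,h}$ and $B=B_{m,h}$, and let $W$ be a
wedge of $r$ circles of length $2mh$. The planar graphs
\[
  G=W\vee A\vee A\vee B\qquad\text{and}\qquad G'=W\vee A\vee B\vee B
\]
satisfy $\dPD(G,G')=0$ by Lemma~\ref{lem:wedge}. A shortest cycle basis of a
wedge sum is a union of shortest cycle bases of the summands. By
Lemma~\ref{lem:rings}, such a basis of $G$ has at least $r+2m+(m-1)=k$ cycles of
length at least $2mh$, while that of $G'$ has at most $r+m+2(m-1)=k-1$ cycles
longer than $4$. Here we use that the unit squares of $A$ span a subspace of
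codimension $m$. Thus $\ell_k(G)\ge2mh$ and $\ell_k(G')\le4$.

Since $k\le4m$ and $\beta(G)\le3mh^2+r\le5mh^2$, we have
$\sqrt{k\beta(G)}\le5mh$. It follows that
\[
  \ell_k(G)\ge\tfrac1{10}\sqrt{k\beta(G)}\;\ell_k(G'),
\]
and again $\beta(G)$ tends to infinity with $h$.

\section{A counterexample with equal multiplicities}\label{sec:measure}

We now prove Theorem~\ref{thm:measure}. We start from the familiar pair of
graphs that look alike locally, one long cycle and two shorter ones, and add
edges that hide their connectivity from every distance function.

Let $\Gamma$ be either a $12$-cycle or the disjoint union of two $6$-cycles.
Regard it as a bipartite graph with two classes of six vertices, called
\emph{rows} and \emph{columns}. Define $G_\Gamma$ by giving each edge of
$\Gamma$ length $2$, and adding an edge of length $1$ between any two rows and
between any two columns. We speak of \emph{long} and \emph{short} edges. Both
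graphs $G_\Gamma$ are vertex-transitive and have no cut point.

The edges come in three \emph{types}: long edges, short edges whose ends have
one common neighbor in $\Gamma$, and short edges whose ends have none. For both
choices of $\Gamma$, there are $12$, $12$, and $18$ edges of these types.

\begin{lemma}\label{lem:types}
Let $v$ lie on an edge $e$ of $G_\Gamma$, at distance $t$ from the nearer end.
The barcode of $(G_\Gamma,v)$ depends only on $t$ and the type of $e$. In
particular, it does not depend on $\Gamma$.
\end{lemma}

\begin{proof}
Exchanging the names of the two classes if necessary, assume that the nearer end
is a row $i$. We list the values of $f_v$ at the vertices.

Suppose first that $e=ij$ is long, so $0\le t\le1$. Call $i$ \emph{special} and
the other rows \emph{ordinary}. The row $i$ has value $t$, and the ordinary rows
have value $1+t$. The column $j$ has value $2-t$, the other $\Gamma$-neighbor of
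$i$ has value $\min\{2+t,3-t\}$, and the remaining columns have value $3-t$.

Suppose next that $e=ii'$ is short, so $0\le t\le\frac12$. Call $i$ and $i'$
special and the other rows ordinary. The special rows have values $t$ and $1-t$,
and the ordinary rows have value $1+t$. The $\Gamma$-neighbors of $i$ have value
$2+t$, the other $\Gamma$-neighbors of $i'$ have value $3-t$, and the remaining
columns have value $3+t$.

In both cases, the ordinary rows lie at level $1+t$, and the short edges between
them lie in the slab over $[1+t,\frac32+t]$. Every column has value $y\ge2-t$.
So along a long edge leaving an ordinary row, $f_v$ initially rises by
\[
  \tfrac12\bigl(2+y-(1+t)\bigr)\ge\tfrac32-t\ge\tfrac12 .
\]

Detach all long edges from the ordinary rows, and subdivide at $v$ and at the
local maxima. We obtain a graph $X$ with a function. Up to isomorphism, it
depends only on $t$ and the type of $e$: the type determines the pattern of long
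edges at the special rows, and every column has two long edges in total. Let $E$
be the set of detached ends and $P$ the set of ordinary rows. Then $G_\Gamma$ is
of the form $X^\sigma$, and Lemma~\ref{lem:reattach} applies with $x=1+t$ and
$\eta=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $G$ and $G'$ be the graphs $G_\Gamma$ for connected and disconnected
$\Gamma$, respectively. Choose a bijection between their vertices and a
type-preserving bijection between their edges, and map each open edge onto its
partner by arc length. This bijection preserves the length measure. It preserves
barcodes by Lemma~\ref{lem:types}, where a vertex is treated as the end of a
long edge.

It remains to compare $\ell_1(G)$ and $\ell_1(G')$. Restriction to the long
edges maps $H_1(G_\Gamma)$ onto the space of even subsets of the edge set of
$\Gamma$. The kernel is spanned by triangles of short edges. Two long edges with
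a common end lie on a cycle of length $5$. If $\Gamma$ is connected, such pairs
span all even subsets, so $\ell_1(G)\le5$.

A cycle with at least four long edges, or with exactly two disjoint long edges,
has length at least $6$. So a cycle of length less than $6$ uses an even number
of edges from each component of $\Gamma$. If $\Gamma$ is disconnected, these
cycles do not span, and $\ell_1(G')\ge6$. By \eqref{eq:IC}, we conclude that
$\dIC(G,G')\ge\frac14$.
\end{proof}

\section{A counterexample for all stable Reeb graph distances}\label{sec:reeb}

The \emph{Reeb graph} of a piecewise linear function on a compact polyhedron is
obtained by collapsing each component of each level set to a point, and it
carries the induced function. As $f_v$ has finite level sets, $(G,f_v)$ is its
own Reeb graph. A pseudometric on isomorphism classes of Reeb graphs is
\emph{stable} if the Reeb graphs of any two piecewise linear functions $f,g$ on
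a common compact polyhedron are at distance at most $\|f-g\|_\infty$.

To bound all stable distances at once, we construct a subspace of the product of
the two graphs whose projections have connected fibers. This method is taken
from Bauer, Bjerkevik, and Fluhr \cite{BBF}.

\begin{lemma}\label{lem:torus}
Let $G$ be $T_n$ or $Q_{2n}$, and let $v$ be a vertex. Then $[0,2n]$ is the only
branch bar of $(G,v)$, and all loop bars have length at most $2$. Moreover,
$G_{[a-1,a+1]}$ is nonempty and connected for every $a\in[0,2n]$.
\end{lemma}

\begin{proof}
Both graphs are bipartite, so $f_v$ is monotone on edges. There is a single
vertex at the maximal level $2n$, and every other vertex has an ascending edge.
Hence all nonempty superlevel sets are connected, which proves the first claim.

The cycle space of $Q_{2n}$ is spanned by cycles of length $4$, and these have
height at most $2$. In $T_n$, use coordinates $(x,y)\in[-n,n]^2$ centered at
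$v$, with opposite sides identified, so that $f_v=|x|+|y|$. The cycle space is
spanned by the unit squares and one cycle in each of the two directions of the
torus. For the horizontal direction, take the staircase from $(n,0)$ through
$(0,n)$ to $(-n,0)$ that alternates between levels $n$ and $n-1$. For the
vertical direction, exchange the coordinates. These two cycles have height $1$.
Thus $N_2=H_1(G)$ for both graphs, and \eqref{eq:codimN} proves the second
claim.

Finally, apply Lemma~\ref{lem:MV} with $s=a-1$, $t=a+1$, and $u=2n+1$. No loop
bar is longer than $2$, so $H_0(G_{[a-1,a+1]})$ injects into the homology of a
connected superlevel set. The slab is nonempty because $f_v$ attains the value
$a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reeb}]
A cycle of $T_n$ that is homologically nontrivial in the torus has length at
least $2n$. So $\ell_1(T_n)\ge2n$, while $\ell_1(Q_{2n})=4$. By \eqref{eq:IC},
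this gives $\dIC(T_n,Q_{2n})\ge\frac n2-1$.

For two vertex base points, match the two branch bars and leave all loop bars
unmatched. By Lemma~\ref{lem:torus}, this costs at most $2$. Every point is
within $\frac12$ of a vertex, so $\dPD(T_n,Q_{2n})\le3$.

Let $v\in T_n$ and $w\in Q_{2n}$ be vertices, and consider the compact
polyhedron
\[
  Y=\{(x,y)\in T_n\times Q_{2n}\mid|f_v(x)-f_w(y)|\le1\}.
\]
By Lemma~\ref{lem:torus}, both projections of $Y$ are surjective with connected
fibers. They are quotient maps because $Y$ is compact. A level set of
$(x,y)\mapsto f_v(x)$ is a disjoint union of finitely many fibers of the first
projection, so these fibers are its components. Hence this function on $Y$ has
Reeb graph $(T_n,f_v)$. Likewise, $(x,y)\mapsto f_w(y)$ has Reeb graph
$(Q_{2n},f_w)$. The two functions differ by at most $1$, so every stable
distance between the two Reeb graphs is at most $1$. For arbitrary base points,
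moving each of them to a nearest vertex adds at most $\frac12$.
\end{proof}

Since $\beta(T_n)=4n^2+1\le(\frac{11}{10}\cdot2n)^2$ and
$\ell_1(Q_{2n})+2\dPD(T_n,Q_{2n})\le10$, we also obtain
\[
  \ell_1(T_n)\ge2n\ge
  \tfrac1{11}\sqrt{\beta(T_n)}\,\bigl(\ell_1(Q_{2n})+2\dPD(T_n,Q_{2n})\bigr).
\]
This is the remaining case $k=1$, and it completes the proof of
Theorem~\ref{thm:bounds}.

\begin{remark}\label{rem:bouquet}
Let $C$ be a circle of length $4$. At every base point, its only bar in degree
one is the loop bar $[0,2]$. By Lemma~\ref{lem:torus}, the persistence
distortion distance between $T_n$ and $C$ computed from the diagrams in degree
one is at most $3$, whereas $\dIC(T_n,C)\ge\frac n2-1$. So with that convention,
\eqref{eq:conj} fails even when one graph is a bouquet, contrary to
\cite[Theorem~11]{G19}. The proof of Lemma~12 in that paper treats bars that are
matched to bars of the bouquet, but not bars that are matched to the diagonal.
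In our example all bars can be matched to the diagonal. The result for pairs of
cacti is unaffected, as Remark~\ref{rem:cactus} shows.
\end{remark}

\end{document}
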